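\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{spherelemma}{Sphere Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cone}{\overline{\Gamma_k^+}}

\begin{document}
\title{Sharp local pointwise estimates for solutions of the $\sigma_{n/2}$ curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.-C. Han proved local $L^\infty$ and Harnack estimates for the $\sigma_2$ curvature equation in dimension $4$ when the total curvature is below a small constant. We find the best constant, for the $\sigma_{n/2}$ curvature $K$ of conformally flat metrics in every even dimension $n\ge4$. For bounded $K$ it is the total curvature of a hemisphere, which is $2\pi^2$ when $n=4$. We also find it for $K\in L^p$, together with the optimal dependence of the Harnack constant on the volume, and for $a\le K\le b$ with any ratio $a/b$. In the last case we prove a $\sup+\inf$ inequality with the optimal coefficient. Under a logarithmic modulus of continuity for $K$ we obtain a local two-sided estimate by a standard bubble, which answers a question of Li, Nguyen and Wang. No derivative of $K$ and no boundary information is used.
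\end{abstract}

\section{Introduction and statements of the results}

We study local upper bounds and Harnack inequalities for solutions of
\begin{equation}\label{eq}
\sigma_k(g^{-1}\circ A_g)=K(x),\qquad n=2k\ge4,
\end{equation}
where $g=e^{2w}|dx|^2$ is a metric on a ball in $\R^n$, $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues, and $A_g=\frac1{n-2}\{\Ric-\frac{\mathrm{Scal}}{2(n-1)}g\}$ is the Schouten tensor. In Euclidean coordinates $A_g$ is the matrix
\[
A[w]=-\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2\,\Id ,
\]
and \eqref{eq} reads $\sigma_k(A[w])=Ke^{nw}$. Let $\Gamma_k^+$ be the cone where $\sigma_1,\dots,\sigma_k>0$. We call $w$ \emph{admissible} if $w\in W^{2,k}_{loc}$ and $A[w]\in\cone$ almost everywhere. Such a $w$ is superharmonic, and we always use its lower semicontinuous representative. Its total curvature on a set $E$ is
\[
\mu_w(E)=\int_E\sigma_k(A[w])\,dx=\int_EKe^{nw}\,dx .
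\]

The case $n=2k$ is the one in which total curvature is a conformal invariant \cite{V}. For $n=4$ it is the setting of the work of Chang, Gursky and Yang \cite{CGY}. In that dimension Han \cite[Theorem 1]{H} proved that there is a small $\epsilon_0>0$ such that $\mu_w(B_{2R})<\epsilon_0$ implies
\begin{equation}\label{han}
\sup_{B_R}e^w\le C^*\Big(R^{-n}\int_{B_{2R}}e^{nw}\Big)^{1/n},\qquad \sup_{B_R}e^w\le C^*\inf_{B_R}e^w ,
\end{equation}
with $C^*$ depending on $(\sup K)\int_{B_{2R}}e^{nw}$. He also allowed $K\in L^p$, with $\epsilon_0$ depending on $p$. Our purpose is to determine $\epsilon_0$. The answer is expressed through the increasing function
\[
M(\alpha)=\binom{n-1}{k-1}|\mathbb S^{n-1}|\int_0^\alpha\lambda(z)^{k-1}\,dz,\qquad \lambda(z)=z-\frac{z^2}2,\qquad 0\le\alpha\le2 .
\]
Here $M(2)$ is the total curvature of the round sphere, and $M(1)=M(2)/2$. For $n=4$ we have $M(\alpha)=\pi^2\alpha^2(3-\alpha)$. The role of $M$ comes from the following standard computation and from a comparison principle, which is the form in which we use the divergence structure of \eqref{eq}.

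\begin{proposition}\label{P1}
\begin{enumerate}
\item[(i)] Let $v$ be smooth and radial, $z=-rv'(r)$, $\dot z=rz'(r)$, and suppose $0\le z\le2$. Then $r^n\sigma_k(A[v])=\binom{n-1}{k-1}\lambda(z)^{k-1}\dot z$, so that $\mu_v(B_r)=M(z(r))$. If $\dot z\ge0$, then $v$ is admissible.
\item[(ii)] Let $v,w$ be smooth and admissible near a closed ball $\overline B$, with $w<v$ on $\partial B$. Then $\mu_v(B\cap\{w>v\})\le\mu_w(B\cap\{w>v\})$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{T1}
Let $1<p\le\infty$ and $q=1-1/p$. Let $w$ be an admissible solution of \eqref{eq} in $B_{2R}$ with $K\in L^p(B_{2R})$ and $\int_{B_{2R}}e^{nw}<\infty$. Put
\[
N=R^{-n/p}\|K\|_{L^p(B_{2R})}\int_{B_{2R}}e^{nw}.
\]
\begin{enumerate}
\item[(i)] If $\mu_w(B_{2R})\le M(\alpha)$ with $0\le\alpha<q$, then
\[
\sup_{B_R}e^w\le C(n,p,\alpha)\,(1+N)^{\frac{\alpha}{n(q-\alpha)}}\inf_{B_R}e^w .
\]
\item[(ii)] If $p=\infty$ and $\mu_w(B_{2R})\le M(1)$, then $\ \sup_{B_R}e^w\le e^{C(n)(1+N)}\inf_{B_R}e^w$.
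\end{enumerate}
\end{theorem}

\begin{remark}
The infimum is at most the mean, so both estimates in \eqref{han} follow. Both fail, with $N$ bounded, under the bound $M(q)$ when $p<\infty$, and under any bound larger than $M(1)$ when $p=\infty$. Thus the best constant in Han's theorem is $\epsilon_0=2\pi^2$, and equality may be allowed in his hypothesis. The exponent in (i) cannot be lowered, and the exponential growth in (ii) does occur. All examples are given at the end of the paper.
\end{remark}

The examples with total curvature just above $M(1)$ have $\inf K/\sup K\to0$. One therefore expects a larger threshold when this ratio is bounded below. We find it for every value of the ratio. Put
\[
s(\kappa)=\sqrt{1-(1-\kappa)^{1/k}},\qquad 0\le\kappa\le1 .
\]

\begin{theorem}\label{T2}
Let $w$ be an admissible solution of \eqref{eq} in $B_{2R}$ with $0<a\le K\le b$. Put $s=s(a/b)$ and $h=w+\log R+\frac1n\log b$. There is $C=C(n,a/b)$ such that
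\begin{equation}\label{supinf}
s\,\sup_{B_R}h+\inf_{B_R}h\le C .
\end{equation}
If $\mu_w(B_{2R})\le M(\alpha)$ with $0\le\alpha<1+s$, then
\begin{equation}\label{pinched}
\sup_{B_R}h\le\frac C{1+s-\alpha},\qquad \sup_{B_R}w-\inf_{B_R}w\le\frac{C}{1+s-\alpha}.
\end{equation}
\end{theorem}

\begin{remark}
No volume bound is assumed here. For every $a/b$, the coefficient $s$ in \eqref{supinf} and the threshold $M(1+s)$ are optimal. For $n=4$ the threshold is $\pi^2(2+3s-s^3)$. It increases from $2\pi^2$ to $4\pi^2$ as $a/b$ increases from $0$ to $1$.
\end{remark}

\begin{theorem}\label{T3}
In the setting of Theorem~\ref{T2}, with no assumption on $\mu_w$, suppose that
\begin{equation}\label{modulus}
|K(x)-K(x')|\le Lb\,\Big(\log\frac{8R}{|x-x'|}\Big)^{-k}\qquad\text{for }x\ne x'\text{ in } B_{2R}.
\end{equation}
Then $\sup_{B_R}h+\inf_{B_R}h\le C$, where $C=C(n,a/b,L)$. If moreover $w(0)=\sup_{B_{2R}}w$, then
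\begin{equation}\label{bubble}
\Big|\,w(x)-w(0)+\log\big(1+b^{2/n}e^{2w(0)}|x|^2\big)\Big|\le C\qquad\text{in }B_R .
\end{equation}
\end{theorem}

The exponent $k$ in \eqref{modulus} cannot be lowered. Li, Nguyen and Wang \cite[Section 1]{LNW} asked the following. Suppose that $u_i=e^{(n-2)w_i/2}$ are admissible solutions in $B_1$, with $K_i\to K>0$ in $C^2(\overline B_1)$ and $u_i(0)=\max u_i\to\infty$. Is $u_i\le C/u_i(0)$ on $\partial B_{1/2}$? Estimate \eqref{bubble} shows that it is.

The theorems follow from two propositions on the function $m(r)=\inf_{B_r}w$. Put
\[
\delta_1(r)=m(r/2)-m(2r),\qquad \delta_2(r)=2m(r)-m(r/2)-m(2r),\qquad \gamma=\frac1{n^2-n+1}.
\]

\begin{proposition}\label{P2}
Let $w$ be admissible in $B_\varrho$. The following hold with $C=C(n)$.
\begin{enumerate}
\item[(i)] The function $t\mapsto m(e^t)$ is concave, with slopes in $[-2,0]$. In particular $0\le\delta_2\le\delta_1\le4\log2$.
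\item[(ii)] If $2r<\varrho$, $0\le\alpha\le2$ and $\mu_w(B_r)\le M(\alpha)$, then
\[
m(\ell)-m(r)\le\alpha\log(r/\ell)+C\delta_1(r)\qquad\text{for }0<\ell\le r .
\]
\item[(iii)] If $r<\varrho$, then $\displaystyle w(0)\le m(r)+C+C\int_0^r\mu_w(B_\rho)^{1/k}\,\frac{d\rho}\rho$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P3}
Let $w$ be an admissible solution of \eqref{eq} in $B_{e^T}$ with $0<a\le K\le1$ and $|m(1)|\le C_0$. Let $-\zeta(t)$ be the left derivative of $m(e^t)$. Let $\kappa_t$ be the ratio of the essential infimum to the essential supremum of $K$ on $B_{e^{t/2}}$. Then
\[
\zeta(t)\ge1+s(\kappa_t)-C(n,a,C_0)\,t^{-1-\gamma}\qquad\text{for }1\le t<T .
\]
\end{proposition}

We now compare these results with earlier work. Guan and Wang \cite{GW} proved local estimates that depend on derivatives of $K$. A.~Li and Y.Y.~Li \cite{LL} proved the $\sup+\inf$ inequality for constant $K$. For $K$ merely bounded, the closest result after \cite{H} is that of Li, Nguyen and Wang \cite{LNW}. They obtained a local upper bound for all $k\le n/2$ when $\sigma_k\le1$ and the volume is below an unspecified dimensional constant. For $k=n/2$ they also proved the upper bound in \eqref{bubble} for solutions on the whole sphere with $C^2$ curvature. The case $k=1$, $n=2$ of \eqref{eq} is the Liouville equation. There the threshold for $L^p$ curvature is due to Brezis and Merle \cite{BM}, and $\sup+\inf$ inequalities were found in \cite{Sh,BLS}. Their sharp form, with the coefficient $\sqrt{a/b}$ or a logarithmic modulus, is due to Chen and Lin \cite{CL}; see \cite{FL} for the related pinching problem. The analogue of \eqref{bubble} is due to Y.Y.~Li \cite{Li}, and it requires a bound on the boundary oscillation of $w$. Recent related results for the $k$-Hessian and $n$-Laplace operators are in \cite{DWZ,EL}. Like \cite{H}, we work with a flat background. Since \eqref{eq} involves only $g$, this covers charts of any locally conformally flat manifold. We do not treat other backgrounds.

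Proposition~\ref{P1}(ii) follows the integral comparison principles of \cite{BT,TW}; a related monotonicity formula for $\sigma_k$ curvature is in \cite{MW}. Proposition~\ref{P2}(i) is essentially contained in \cite{LN}, and (iii) is an estimate of the type found in \cite{KM,La}. The $n$-superharmonicity of $w$ was exploited in \cite{MQ}. Proposition~\ref{P3} needs a different idea. It rests on the following lemma, which takes the place of the isoperimetric inequality used in dimension $2$. We write $\Vol(E)=\int_Ee^{nw}dx$.

\begin{mainlemma}
Let $w$ be smooth and admissible on $\R^n$, with $w=c-\alpha\log|x|$ for large $|x|$, where $1<\alpha<2$. Then $\mu_w(\R^n)=M(\alpha)$, and there is an increasing family of closed sets $D_\beta$, $0<\beta<\alpha$, such that
\begin{enumerate}
\item[(a)] $\mu_w(D_\beta)\ge M(\beta)$;
\item[(b)] $w(x)\ge m(1)-\beta\log|x|$ whenever $x\in D_\beta$ and $|x|\ge1$;
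\item[(c)] $\displaystyle\int_0^1\Vol(D_\beta)\,d\beta\le\int_1^\alpha\Vol(\R^n\setminus D_\beta)\,d\beta$.
\end{enumerate}
\end{mainlemma}

The plan of its proof is borrowed from K\"ahler geometry. We build a ray of metrics from envelopes, as Ross and Witt Nystr\"om \cite{RWN} do, and we use convexity along the ray in the manner of \cite{Be,He}. In conformal geometry this convexity was discovered by Gursky and Streets \cite{GS}, who derived it from an inequality of Andrews; see also \cite{HXZ}. We prove directly the version that we need, so no regularity theory for geodesics is required.

\section{Proofs}

After some preliminaries we deduce Theorem~\ref{T1} from Proposition~\ref{P2}. We then prove Propositions~\ref{P1} and~\ref{P2}, the Main Lemma, Proposition~\ref{P3}, and Theorems~\ref{T2} and~\ref{T3}, in that order. The examples come last. Constants $C,c>0$ depend only on the parameters allowed in the statement being proved.

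We use the following known facts. The cone $\cone$ is convex and contains the nonnegative matrices. On it $\sigma_k^{1/k}$ is concave, and the Newton transforms $T_1(A)=(\tr A)\Id-A$ and $T_{k-1}(A)=\partial\sigma_k/\partial A$ are nonnegative \cite{CNS}. Since $n=2k$, we also have \cite{GVW}
\begin{equation}\label{ric}
(n-2)A+(\tr A)\Id\ge0\qquad\text{for }A\in\cone .
\end{equation}
For $A=A[w]$ the left side is the Ricci tensor of $g$. Hence an admissible $w$ satisfies $(n-2)w_{ee}+\Delta w\le(n-2)(w_e^2-|\nabla w|^2)\le0$ for every unit vector $e$. Summing over a basis, taking $e$ parallel to $\nabla w$, and taking $e=x/|x|$, we get respectively
\begin{equation}\label{super}
\Delta w\le0,\qquad \operatorname{div}(|\nabla w|^{n-2}\nabla w)\le0,\qquad (n-1)w_{tt}+\Delta_{\mathbb S^{n-1}}w\le0,
\end{equation}
where $t=\log|x|$.

Write $A[w]=-\nabla^2w-Q(\nabla w)$ with $Q(\xi)=\frac12|\xi|^2\Id-\xi\otimes\xi$. The eigenvalues of $Q(\xi)$ are $\frac12|\xi|^2(-1,1,\dots,1)$. Since $\binom{n-1}j\ge\binom{n-1}{j-1}$ for $j\le k$, we have $Q(\xi)\in\cone$. This gives two ways to produce admissible functions.

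\emph{Averages.} If $\bar v=\int v\,d\nu(v)$ for a probability measure $\nu$ on admissible functions, then
\[
A[\bar v]=\int A[v]\,d\nu+\int Q(\nabla v-\nabla\bar v)\,d\nu .
\]
So convex combinations, mollifications and spherical means are admissible, and
\begin{equation}\label{avg}
\sigma_k(A[\bar v])^{1/k}\ge\int\sigma_k(A[v])^{1/k}\,d\nu .
\end{equation}
Let $w_\epsilon$ be the standard radial mollification of an admissible $w$, and $m_\epsilon(r)=\inf_{B_r}w_\epsilon$. Then $w_\epsilon\uparrow w$ and $m_\epsilon(r)\le m(r)\le m_\epsilon(r-\epsilon)$. Since $W^{2,k}_{loc}\subset W^{1,n}_{loc}$, we have $\sigma_k(A[w_\epsilon])\to\sigma_k(A[w])$ in $L^1_{loc}$.

\emph{Regularized minima.} Let $\Theta$ be the mollification, at scale $\epsilon$, of the function $\min_jy_j$ of finitely many variables. It is concave, its partial derivatives satisfy $\Theta_j\ge0$ and $\sum\Theta_j=1$, and $\min-\epsilon\le\Theta\le\min$. Also $\Theta(y)=y_j$ if $y_j\le y_i-2\epsilon$ for all $i\ne j$. If the $v_j$ are smooth and admissible, so is $W=\Theta((v_j)_j)$, because
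\begin{equation}\label{min}
A[W]=\sum\Theta_jA[v_j]+\sum\Theta_jQ(\nabla v_j-\nabla W)+H,\qquad H=-\sum\Theta_{ij}\,dv_i\otimes dv_j\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take any $b>0$ with $b\ge R^{-n/p}\|K\|_{L^p}$. It suffices to prove the theorem with $N=b\int e^{nw}$. Replacing $w(x)$ by $w(Rx)+\log R+\frac1n\log b$, we may assume $R=b=1$. Put
\[
S=\sup_{B_1}w,\qquad I=\inf_{B_1}w,\qquad m_y(r)=\inf_{B_r(y)}w .
\]
If $y,y'\in B_{3/2}$ and $|y-y'|\le1/8$, Proposition~\ref{P2}(i) gives $m_y(1/8)\ge m_{y'}(1/4)\ge m_{y'}(1/8)-2\log2$. A chain of such steps to the origin yields
\begin{equation}\label{chain}
|m_y(1/8)-I|\le C\qquad\text{for }y\in B_{3/2}.
\end{equation}
By Trudinger's inequality, $Ke^{nw}\in L^{p_1}_{loc}$ for some $p_1>1$. So $w$ is bounded on $B_{3/2}$, by Proposition~\ref{P2}(iii).

We claim that, with no assumption on $\mu_w$ or on the volume, one of the following holds.
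\begin{enumerate}
\item[(A)] $S\le C$ and $S-I\le C$.
\item[(B)] There are $y\in B_{3/2}$ and $\ell=e^{-\Lambda}<1/8$ with $S\le q\Lambda+C$ and $|m_y(\ell)-q\Lambda|\le C$.
\end{enumerate}
Let $d(x)=3/2-|x|$ and $\Sigma=\sup_{B_{3/2}}(w+q\log d)$. If $\Sigma\le4$, then $w\le C$ on $B_{5/4}$. Hence $\mu_w(B_\rho(y))\le C\rho^{nq}$ for $y\in B_1$ and $\rho\le1/8$, and (A) follows from Proposition~\ref{P2}(iii) and \eqref{chain}. If $\Sigma>4$, choose $y$ with $w(y)+q\log d(y)>\Sigma-1$ and put $\Lambda=w(y)/q$. Then $\ell<d(y)/20$, $S\le w(y)+3$, and $w\le w(y)+2$ on $B_\ell(y)$. By H\"older's inequality, $\mu_w(B_\rho(y))\le C(\rho/\ell)^{nq}$ for $\rho\le\ell$. Proposition~\ref{P2}(iii) gives $w(y)\le m_y(\ell)+C$, which proves (B).

In case (A) the theorem holds, so assume (B). If $\mu_w(B_2)\le M(\alpha)$, Proposition~\ref{P2}(ii) gives
\begin{equation}\label{slope}
m_y(\rho)\le m_y(1/8)+\alpha\log(1/\rho)+C\qquad\text{for } y\in B_{3/2},\ \rho\le1/8 .
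\end{equation}
Together with (B) and \eqref{chain}, this implies
\begin{equation}\label{two}
(q-\alpha)\Lambda\le I+C,\qquad S-I\le\alpha\Lambda+C .
\end{equation}
If $\alpha<q$, it follows that
\begin{equation}\label{osc}
S-I\le\frac{\alpha}{q-\alpha}\max(I,0)+C .
\end{equation}
Since $e^{nI}\le CN$, this proves (i).

If $q=\alpha=1$, then for $\ell\le r\le1/8$ Proposition~\ref{P2}(ii) gives
\[
m_y(r)\ge m_y(\ell)-\log(r/\ell)-C\ge-\log r-C .
\]
Hence $N\ge c\log(1/(8\ell))$, that is, $\Lambda\le C(1+N)$. Now (ii) follows from \eqref{two}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
(i) The eigenvalues of $r^2A[v]$ are $\lambda(z)(-1,1,\dots,1)+\dot z\,(1,0,\dots,0)$, and $\binom{n-1}k=\binom{n-1}{k-1}$. All assertions follow.

(ii) Let $\phi=w-v$ and $T_\theta=T_{k-1}(A[v+\theta\phi])$. The Newton tensor of a conformally flat metric is divergence free \cite{V}. Since $n=2k$, the first variation of $\sigma_k\,dvol$ is therefore a divergence (see \cite[Section 2.1]{GS}):
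\begin{equation}\label{lin}
\frac d{d\theta}\sigma_k(A[v+\theta\phi])=-\operatorname{div}(T_\theta\nabla\phi).
\end{equation}
For $0\le\theta\le1$ the function $v+\theta\phi$ is admissible, so $T_\theta\ge0$. If $\chi$ is smooth, nondecreasing and zero on $(-\infty,0]$, then
\[
\int_B\chi(\phi)\,(d\mu_w-d\mu_v)=\int_0^1\!\!\int_B\chi'(\phi)\,T_\theta(\nabla\phi,\nabla\phi)\,dx\,d\theta\ge0 .
\]
Let $\chi$ increase to the indicator function of $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}(i)]
Let $w$ be smooth. By \eqref{super}, $m(r)=\min_{\partial B_r}w$. The last inequality in \eqref{super} and the minimum principle on annuli show that $m(e^t)$ is concave. At a point where it is differentiable, its derivative is $w_t=:-z$, evaluated at a minimum point of $w$ on the sphere. At that point the tangential block of $r^2A[w]$ is at most $\lambda(z)\Id$. The trace of this block is nonnegative because $T_1\ge0$. So $\lambda(z)\ge0$, that is, $0\le z\le2$. The general case follows by mollification, and we see also that $m_\epsilon\to m$ pointwise.
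\end{proof}

An admissible function can be much larger than $m(|x|)$ at some points. The next lemma provides spheres that avoid such points.

\begin{spherelemma}
Let $w$ be admissible near $\overline B_{2r}$. Let $\varphi$ be the affine function of $\log|x|$ that agrees with $m(|x|)$ at $|x|=r/2$ and $|x|=2r$. Then $w\ge\varphi$ between these spheres, and
\begin{equation}\label{L1}
r^{-n}\int_{3r/4<|x|<3r/2}(w-\varphi)\le C(n)\,\delta_2(r).
\end{equation}
If $w$ is smooth, there is $\rho\in(3r/4,r)$ such that
\begin{equation}\label{good}
\max_{\partial B_\rho}w-m(\rho)\le C(n)\min\{\delta_1(r),\delta_2(r)^\gamma\}.
\end{equation}
\end{spherelemma}

\begin{proof}
We may assume that $r=1$ and, by mollification, that $w$ is smooth. By concavity $\varphi\le m(|x|)\le w$. By \eqref{super}, $w-\varphi$ is a nonnegative supersolution of the fixed elliptic operator $(n-1)\partial_t^2+\Delta_{\mathbb S^{n-1}}$. Its minimum on $\partial B_1$ is $\delta_2/2$. So \eqref{L1} is the weak Harnack inequality \cite[Theorem 8.18]{GT}.

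If $\delta_1=0$, then $w$ is constant in $B_2$. Otherwise let $u=w-m(2)+\delta_1>0$. Testing the second inequality in \eqref{super} with $\eta^nu^{1-n}$, where $\eta$ is a cut-off function, gives $\int_{B_1}|\nabla\log u|^n\le C$. So there is $\rho\in(3/4,1)$ with
\[
\int_{\partial B_\rho}|\nabla\log u|^n\le C,\qquad\int_{\partial B_\rho}(w-\varphi)\le C\delta_2 .
\]
The sphere has dimension $n-1$, so Morrey's inequality bounds the $C^{0,1/n}$ seminorm of $\log u$ on it. Hence $\max_{\partial B_\rho}u\le C\min_{\partial B_\rho}u\le C\delta_1$, which is the first bound in \eqref{good}. It follows that $w-\varphi$ is bounded in $C^{0,1/n}(\partial B_\rho)$. If its maximum there is $\omega$, it is at least $\omega/2$ on a cap of radius $c\,\omega^n$. Thus $\omega^{1+n(n-1)}\le C\delta_2$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}(ii), (iii)]
(ii) By (i) we may assume $\alpha<2$ and $\ell<r/2$. By mollification and the continuity of $M^{-1}$, we may assume that $w$ is smooth. Take $\rho$ as in \eqref{good} and put $w^*=\max_{\partial B_\rho}w$. Then $w^*\le m(r)+C\delta_1(r)$, so it suffices to show that $m(\ell)\le w^*+\alpha\log(\rho/\ell)$.

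Suppose not. Choose $\beta>\alpha$ close to $\alpha$ and $\ell'<\ell$ close to $\ell$. Let $v$ be smooth and radial, with $z$ nondecreasing, $z=0$ on $[0,\ell']$, $z=\beta$ on $[\ell,\infty)$, and $v(\rho)$ slightly larger than $w^*$. Then
\[
\max v\le v(\rho)+\beta\log(\rho/\ell')<m(\ell).
\]
So $w>v$ on $B_\ell$ and $w<v$ on $\partial B_\rho$. Proposition~\ref{P1} gives $M(\beta)=\mu_v(B_\ell)\le\mu_w(B_\rho)\le M(\alpha)$, a contradiction.

(iii) Let $0<\theta<1/4$, $r_j=\theta^jr$ and $d_j=m(r_{j+1})-m(r_j)$. Let $\alpha_j=M^{-1}(\min\{\mu_w(B_{r_j}),M(2)\})$. Since $M(\alpha)\ge c\alpha^k$, we have $\alpha_j\le C\mu_w(B_{r_j})^{1/k}$. For $j\ge1$, concavity gives $\delta_1(r_j)\le d_{j-1}\log4/\log(1/\theta)$. We fix $\theta=\theta(n)$ so small that (ii), or (i) when $\alpha_j=2$, yields
\[
d_j\le C\alpha_j+\tfrac12d_{j-1}\qquad(j\ge1).
\]
Also $d_0\le C$. Summing, we obtain $w(0)-m(r)=\sum_{j\ge0} d_j\le C+C\sum_{j\ge1}\mu_w(B_{r_j})^{1/k}$, which implies (iii).
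\end{proof}

\begin{proof}[Proof of the Main Lemma]
Outside a ball, $w$ coincides with a smooth radial function $v$ as in Proposition~\ref{P1}(i). Integrating \eqref{lin} gives $\mu_w(\R^n)=\mu_v(\R^n)=M(\alpha)$.

\emph{Step 1. Envelopes.} For $0<\beta<\alpha$, let $\mathcal F_\beta$ be the set of smooth admissible $v\ge w$ on $\R^n$ for which $v+\beta\log(1+|x|)$ is bounded below. It contains $C-\frac\beta2\log(1+|x|^2)$ for large $C$. (In this proof constants may depend on $w$ and $\beta$.) Define
\[
w_\beta=\inf_{v\in\mathcal F_\beta}v,\qquad D_\beta=\{w_\beta=w\},
\]
and put $w_\alpha=w$, $D_\alpha=\R^n$. The sets $D_\beta$ increase with $\beta$.

For $v\in\mathcal F_\beta$, the function $\inf_{B_{e^t}}v+\beta t$ is concave and bounded below on $[0,\infty)$, hence nondecreasing. The same holds for $v=w$ and $\beta=\alpha$. Therefore
\begin{equation}\label{lower}
w_\beta(x)\ge m(1)-\beta\log|x|\qquad\text{for }|x|\ge1,\ 0<\beta\le\alpha .
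\end{equation}
This proves (b).

The first and second derivatives of $w$ are bounded. So there is $C$ such that, for $v,v'\in\mathcal F_\beta$ and $\xi\in\R^n$, the functions
\[
v(\cdot+\xi)+C|\xi|\qquad\text{and}\qquad\tfrac12\big(v(\cdot+\xi)+v'(\cdot-\xi)\big)+C|\xi|^2
\]
belong to $\mathcal F_\beta$. Taking infima, we find that $w_\beta$ is Lipschitz and that $\nabla^2w_\beta\ge-2C\,\Id$ as a distribution. In particular $D_\beta$ is closed.

If finitely many $v_j$ lie in $\mathcal F_\beta$, so does $\Theta((v_j)_j)+\epsilon$. Since $w_\beta$ is continuous, a covering argument shows that it is a locally uniform limit of elements of $\mathcal F_\beta$. So $\Delta w_\beta\le0$, and with the lower bound on the Hessian this gives $w_\beta\in C^{1,1}$. Each mollification of $w_\beta$ is a $C^2_{loc}$ limit of admissible functions, so it is admissible. Hence $w_\beta$ is admissible.

\emph{Step 2. Proof of (a).} We claim that $\sigma_k(A[w_\beta])=0$ almost everywhere outside $D_\beta$. Otherwise there is $x_0\notin D_\beta$ where $w_\beta$ has a second order Taylor polynomial $P_0$ with $A[P_0](x_0)\in\Gamma_k^+$. Put $P=P_0+\eta(|x-x_0|^2-r^2/2)$. Choose $\eta>0$ small and then $r>0$ small. Then $P$ is admissible and larger than $w$ on $\overline B_r(x_0)$, $P>w_\beta$ on $\partial B_r(x_0)$, and $P(x_0)<w_\beta(x_0)$. Take $v\in\mathcal F_\beta$ with $v<P$ on $\partial B_r(x_0)$. For small $\epsilon$, the function equal to $\Theta(v,P)+\epsilon$ in $B_r(x_0)$ and to $v+\epsilon$ elsewhere lies in $\mathcal F_\beta$. It is smaller than $w_\beta$ at $x_0$, a contradiction.

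Almost everywhere on $D_\beta$, the first and second derivatives of $w_\beta$ and $w$ agree. So $\mu_w(D_\beta)=\mu_{w_\beta}(\R^n)$. If this were at most $M(\beta')$ with $\beta'<\beta$, Proposition~\ref{P2}(ii) would give $\inf_{B_r}w_\beta\ge-\beta'\log r-C$ for all $r\ge1$. But $w_\beta\le C-\frac\beta2\log(1+|x|^2)$. This proves (a).

\emph{Step 3. Concavity.} Fix $0<\beta_1<\dots<\beta_J=\alpha$ and put
\[
W_t=\min_{1\le j\le J}\big(w_{\beta_j}+(\beta_j-1)t\big),\qquad V(t)=\int_{\R^n}e^{nW_t}dx .
\]
Then $W_0=w$ and $|W_t-w|\le|t|$, so $V$ is finite. We claim that $\log V$ is concave.

Let $v_j$ be a mollification of $w_{\beta_j}$ and let $c_j=\beta_j-1$. Let $v_0=C_1-\log(1+|x|^2)$, which defines a round metric, and $c_0=0$. It suffices to prove the claim with $W_t$ replaced by
\[
W=\Theta(v_0+c_0t,\dots,v_J+c_Jt).
\]
Indeed, removing the smoothing changes $W$ by a uniformly small amount, and we can then let $C_1\to\infty$ by monotone convergence.

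Since $\alpha<2$, we have $W=v_0$ near infinity, locally uniformly in $t$. So $g_t=e^{2W}|dx|^2$ is a smooth family of smooth metrics on $\mathbb S^n$. Dots now denote derivatives in $t$. Put $\tau=-\ddot W=-\sum\Theta_{ij}c_ic_j\ge0$. By \eqref{min} and \eqref{ric},
\[
\Ric_{g_t}\ge(n-2)H+(\tr H)\Id\ge(n-1)H .
\]
Since $d\dot W=\sum\Theta_{ij}c_i\,dv_j$, the Cauchy--Schwarz inequality for the form $(-\Theta_{ij})$ gives, for every vector $X$,
\begin{equation}\label{CS}
\big(d\dot W(X)\big)^2\le\tau H(X,X)\le\frac\tau{n-1}\Ric_{g_t}(X,X).
\end{equation}
In the rest of this step, integrals and derivatives refer to $g_t$. Let $\phi$ be $\dot W$ minus its mean, and solve $\Delta\psi=\phi$. Following the proof of Andrews' inequality, we use Bochner's formula:
\[
\int\Ric(\nabla\psi,\nabla\psi)=\int(\Delta\psi)^2-|\nabla^2\psi|^2\le\frac{n-1}n\int\phi^2 .
\]
With \eqref{CS} this gives
\[
\int\phi^2=-\int d\dot W(\nabla\psi)\le\Big(\int\tau\Big)^{1/2}\Big(\frac1n\int\phi^2\Big)^{1/2}.
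\]
So $n\int\phi^2\le\int\tau$, and $(\log V)''=V^{-1}\big(n^2\int\phi^2-n\int\tau\big)\le0$, as claimed.

\emph{Step 4. Proof of (c).} By \eqref{lower}, for $1\le|x|\le e^t$ we have
\[
W_t(x)\ge m(1)-t+\min_j\beta_j(t-\log|x|)\ge m(1)-t .
\]
So $V(t)$ is bounded away from zero as $t\to\infty$. Since $\log V$ is concave, its right derivative at $0$ is nonnegative.

The right derivative of $W_t(x)$ at $t=0$ is $\min\{\beta_j:x\in D_{\beta_j}\}-1$. As the partition $\{\beta_j\}$ of $[0,\alpha]$ becomes fine, this converges uniformly to $Z(x)-1$, where $Z(x)=\inf\{\beta:x\in D_\beta\}$. Hence
\[
0\le\int_{\R^n}(Z-1)e^{nw}dx=\int_1^\alpha\Vol\{Z>\beta\}\,d\beta-\int_0^1\Vol\{Z\le\beta\}\,d\beta .
\]
Since $D_\beta\subset\{Z\le\beta\}$, this proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3}]
Since $\zeta\ge0$, we may assume that $t$ is larger than a constant depending on $n,a,C_0$. Fix $t$ and work with $w_\epsilon$ for small $\epsilon$. Put $G(\tau)=m_\epsilon(e^\tau)+\tau$. This function is concave, and $|G(0)|\le C_0+1$.

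\emph{Step 1. A first decay estimate.} By \eqref{avg} and Jensen's inequality, $\sigma_k(A[w_\epsilon])\ge ae^{nw_\epsilon}$. By \eqref{avg} again, the spherical mean $\bar w$ of $w_\epsilon$ satisfies $\sigma_k(A[\bar w])\ge ae^{nm_\epsilon(|x|)}$. Propositions~\ref{P1}(i) and~\ref{P2}(i), applied to $\bar w$, give
\[
a\,|\mathbb S^{n-1}|\int_0^te^{nG(\tau)}d\tau\le M(2).
\]
So there is a constant $t_*$ with $G(t_*)\le G(0)-1$; otherwise concavity would give $G\ge G(0)-1$ on $[0,t_*]$, which is impossible for large $t_*$. By concavity, the slopes of $G$ on $[t_*,t]$ are at most $-1/t_*$, and $G(\tau)\le G(0)-\tau/t_*$ there.

\emph{Step 2. Attaching a cone.} For $w_\epsilon$, the sum $\sum_j\delta_2(2^j)$ telescopes and is at most $2\log2$. So $\delta_2(2^j)\le C/t$ for some $j$ with $e^{t/3}\le2^j\le e^{t/2}$. By \eqref{good}, there is $\rho$ with $t/4\le\log\rho\le t/2$ and
\[
\max_{\partial B_\rho}w_\epsilon<m_\epsilon(\rho)+\omega,\qquad\omega=Ct^{-\gamma}\le1 .
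\]
Put
\[
\alpha=\frac{m_\epsilon(\rho)-m_\epsilon(e^t)+2\omega}{t-\log\rho},\qquad v(x)=m_\epsilon(\rho)+\omega-\alpha\log\frac{|x|}\rho .
\]
By Step 1 and concavity,
\begin{equation}\label{alpha}
1+\frac1{t_*}\le\alpha\le\frac{m_\epsilon(e^{t/2})-m_\epsilon(e^t)}{t/2}+Ct^{-1-\gamma}.
\end{equation}
We shall show that
\begin{equation}\label{goal}
\alpha\ge1+s(\kappa_t)-Ce^{-ct}-o(1)\qquad\text{as }\epsilon\to0 .
\end{equation}
The difference quotient in \eqref{alpha} converges to that of $m$, which is at most $\zeta(t)$. So \eqref{goal} will prove the proposition.

We may assume $\alpha<2$, since otherwise \eqref{goal} is clear. We have $v>w_\epsilon$ on $\partial B_\rho$ and $v<w_\epsilon$ on $\partial B_{e^t}$. Let $\tilde w$ equal $w_\epsilon$ in $B_\rho$, a sufficiently sharp regularized minimum of $w_\epsilon$ and $v$ in $B_{e^t}\setminus B_\rho$, and $v$ outside $B_{e^t}$. Then $\tilde w$ satisfies the hypotheses of the Main Lemma. From now on $\Vol$ and $D_\beta$ refer to $\tilde w$.

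Outside $B_\rho$ we have $\tilde w\le v$, and $G(\log\rho)\le G(0)-t/(4t_*)$. This has two consequences for large $t$. First,
\[
\Vol(\R^n\setminus B_\rho)\le\frac{C}{\alpha-1}\,e^{n(G(\log\rho)+\omega)}\le Ce^{-ct}.
\]
Second, $\tilde w(x)\le G(\log\rho)+\omega-\log|x|<m_\epsilon(1)-\log|x|$ for $|x|\ge\rho$. By part (b) of the Main Lemma, $D_\beta\subset B_\rho$ for $\beta\le1$.

\emph{Step 3. Pinching.} Let $a'$ and $b'$ be the essential infimum and supremum of $K$ on $B_{e^{t/2}}$. On that ball, $\sigma_k(A[w_\epsilon])-Ke^{nw_\epsilon}\to0$ in $L^1$. So part (a) of the Main Lemma gives, uniformly in $\beta$,
\begin{align*}
b'\Vol(D_\beta)&\ge M(\beta)-o(1)&&(0<\beta\le1),\\
a'\Vol(\R^n\setminus D_\beta)&\le M(\alpha)-M(\beta)+Ce^{-ct}+o(1)&&(1<\beta<\alpha).
\end{align*}
Insert these in part (c) and integrate by parts. The result is
\[
\kappa_t\int_0^1(1-z)\,dM(z)\le\int_1^\alpha(z-1)\,dM(z)+Ce^{-ct}+o(1).
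\]
Since $\lambda'(z)=1-z$, the two integrals are the same positive multiple of $\lambda(1)^k$ and of $\lambda(1)^k-\lambda(\alpha)^k$, respectively. Also $\lambda(\alpha)/\lambda(1)=1-(\alpha-1)^2$. Hence
\[
\kappa_t\le1-\big(1-(\alpha-1)^2\big)^k+Ce^{-ct}+o(1).
\]
The function $s(\cdot)$ is increasing and H\"older continuous, and it is the inverse of $s\mapsto1-(1-s^2)^k$ on $[0,1]$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Normalize $R=b=1$, so that $h=w$. We use the notation and the alternative from the proof of Theorem~\ref{T1}, with $q=1$. In case (A) all the assertions hold. In case (B), apply Proposition~\ref{P3} to $w(y+\ell x)-\Lambda$ on $B_{1/(4\ell)}$. We have $\kappa_t\ge a$, and $t^{-1-\gamma}$ is integrable on $[1,\infty)$. Integrating up to $t=\log(1/(8\ell))$ gives
\[
m_y(1/8)\le m_y(\ell)-(1+s)\Lambda+C\le-s\Lambda+C .
\]
By \eqref{chain}, $I\le-s\Lambda+C$. Since $S\le\Lambda+C$, this proves \eqref{supinf}.

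If $\mu_w(B_2)\le M(\alpha)$, then \eqref{two} holds as well. So $(1+s-\alpha)\Lambda\le C$ and $S-I\le\alpha\Lambda+C$, which proves \eqref{pinched}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Again let $R=b=1$. In case (B) of the last proof, $\kappa_t$ refers to a ball of radius at most $\sqrt{2\ell}$ in the original variables. By \eqref{modulus},
\begin{equation}\label{near1}
1-s(\kappa_t)\le(1-\kappa_t)^{1/k}\le C/\Lambda .
\end{equation}
We integrate over an interval of length at most $\Lambda$, so the same argument gives $I\le-\Lambda+C$. Hence $S+I\le C$. In case (A) this is clear.

Now let $\Lambda:=w(0)=\sup_{B_2}w$ and $\ell=e^{-\Lambda}$. If $\Lambda\le1$, then (A) holds and \eqref{bubble} follows. Let $\Lambda>1$. By Proposition~\ref{P2}(iii), $\Lambda-C\le m(\ell)\le\Lambda$. Apply Proposition~\ref{P3} to $w(\ell x)-\Lambda$ on $B_{2/\ell}$. As \eqref{near1} holds again, we get $0\le2-\zeta(t)\le C/\Lambda+Ct^{-1-\gamma}$. Therefore
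\begin{align}
|m(r)-\Lambda+2\log(r/\ell)|&\le C&&(\ell\le r<2),\label{profile}\\
\delta_2(r)&\le C/\log(r/\ell)&&(10\ell\le r<1).\label{flat}
\end{align}
The lower bound for $w$ in \eqref{bubble} follows from \eqref{profile}. For any constant $r_0$, the upper bound on $B_{r_0\ell}$ follows from $w\le\Lambda$. It remains to prove $w(x)\le m(r)+C$ for $r=|x|\in[r_0\ell,1)$, with $r_0\ge10$ chosen below.

Put $R'=r/16$. Let $y\in B_{3R'/2}(x)$ and $0<\theta<1/8$. Averaging over $B_{\theta R'}(y)$ and using \eqref{L1}, we get
\[
m_y(\theta R')\le m(r/2)+C\theta^{-n}\delta_2(r).
\]
Also $m_y(R'/8)\ge m(2r)\ge m(r/2)-4\log2$. Fix $\theta$ by $\frac12\log(1/(8\theta))=4\log2+1$. By \eqref{flat}, we can then fix $r_0$ so that $C\theta^{-n}\delta_2(r)\le1$. Thus
\[
m_y(\theta R')-m_y(R'/8)\le\tfrac12\log(1/(8\theta)).
\]
By Proposition~\ref{P2}(i), it follows that $m_y(\rho)\le m_y(R'/8)+\frac12\log(R'/\rho)+C$ for all $\rho\le R'/8$.

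After rescaling $B_{2R'}(x)$ to $B_2$, this is \eqref{slope} with $\alpha=1/2$. The assumption on $\mu_w$ entered the proof of \eqref{osc} only through \eqref{slope}. So \eqref{osc} holds on this ball with $q=1$, $\alpha=1/2$ and $I=m_x(R')+\log R'$. We have $m_x(R')\le m(r/2)+1\le m(r)+C$, and $m(r)+\log r\le C$ by \eqref{profile}. So $I\le C$, and $w(x)\le m_x(R')+C\le m(r)+C$.
\end{proof}

\begin{proof}[Sharpness of Theorem~\ref{T1}]
Let $0<\alpha<q+2/n$ and $U=-\frac\alpha2\log(1+|x|^2)$. By Proposition~\ref{P1}(i), $A[U]\in\Gamma_k^+$ and $\mu_U(\R^n)=M(\alpha)$. The curvature of $U$ is comparable to $(1+|x|)^{n\alpha-n-2}$, which lies in $L^p(\R^n)$.

Take $R=1$ and $w=U(x/\epsilon)$, and let $\epsilon\to0$. Then $\mu_w(B_2)<M(\alpha)$, $\|K\|_{L^p}\asymp\epsilon^{-nq}$, $\sup_{B_1}e^w=1$ and $\inf_{B_1}e^w\asymp\epsilon^\alpha$. The volume of $B_2$ tends to zero, and
\[
N\asymp\epsilon^{-n(q-\alpha)}\ \ (\alpha<1),\qquad N\asymp\log\frac1\epsilon\ \ (\alpha=q=1),\qquad N\asymp1\ \ (\alpha>q=1).
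\]
The case $\alpha<q$ shows that the exponent in (i) is optimal. The case $\alpha=q=1$ shows that the growth in (ii) is exponential. In the cases $\alpha=q<1$ and $\alpha>q=1$, $N$ stays bounded while both estimates in \eqref{han} fail.
\end{proof}

\begin{proof}[Sharpness of Theorems~\ref{T2} and~\ref{T3}]
We join radial solutions of the kind classified in \cite{CHY}. Let $K(r)$ be nonincreasing, with $K=1$ for $r<1$ and $K=a>0$ for $r\ge2$. On $B_1$ let $v=c_0-\log(1+r^2)$, with the constant $c_0$ chosen so that $v$ has curvature $1$. Then $z(1)=1$. Continue $v$ as a $C^{1,1}$ solution of
\[
\binom{n-1}{k-1}\lambda(z)^{k-1}\dot z=Kr^ne^{nv}.
\]
The quantity $E=2\binom{n-1}{k-1}\lambda(z)^k-Kr^ne^{nv}$ vanishes for $r<1$ and satisfies $dE=-r^ne^{nv}\,dK\ge0$. So $\lambda(z)$ stays positive, the solution is global and admissible, and $z$ increases to a limit $z_\infty\in(1,2]$. Since $r^ne^{nv}$ decays like a power of $r$, so does $z_\infty-z$. Thus $v=-z_\infty\log r+O(1)$ at infinity. Take $R=b=1$ and $w=v(x/\epsilon)-\log\epsilon$, whose curvature is $K(|x|/\epsilon)$.

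First let $K$ jump from $1$ to $a$ at $r=1$. Then $\lambda(z_\infty)^k=(1-a)\lambda(1)^k$, so $z_\infty=1+s(a)$. We get
\[
\mu_w(B_2)<M(1+s),\qquad\sup_{B_1}w=\log\frac1\epsilon+O(1),\qquad\inf_{B_1}w=-s\log\frac1\epsilon+O(1).
\]
So \eqref{supinf} fails with any larger coefficient, and neither quantity in \eqref{pinched} is bounded when $\alpha=1+s$.

Next let $K$ be linear on $[1,2]$, with $1-a=(\log\frac1\epsilon)^{-\theta}$ and $0<\theta<k$. Then $K(|x|/\epsilon)$ satisfies \eqref{modulus} with $\theta$ in place of $k$, uniformly in $\epsilon$. For $r\ge2$ we have $E\ge c(1-a)$, and hence $2-z\ge\lambda(z)\ge c(1-a)^{1/k}$. Therefore
\[
\sup_{B_1}w+\inf_{B_1}w\ge c\Big(\log\frac1\epsilon\Big)^{1-\theta/k}-C\to\infty ,
\]
and both conclusions of Theorem~\ref{T3} fail.
\end{proof}

\end{document}
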